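\documentclass[a4paper,12pt,oneside]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AIC}{\mathit{AIC}}

\begin{document}

\title{Global complexity bounds local complexity:\\ a short symbolic proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galatolo proved that, in a constructive dynamical system on a compact metric
space, the complexity of every orbit is at most the generalized topological
entropy, at every scale of growth. We give a short, self-contained proof of
this theorem. We list the words over a finite net that some orbit follows,
and discard each word that is close to one already kept. Closeness is read
from a finite table, and a substitution of letters turns the remaining words
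into codings of all the orbits. No algorithm for approximating orbits,
detecting their separation or converting them into symbols is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A system can be sensitive to initial conditions and still have zero entropy.
To tell such weakly chaotic systems apart, one compares the growth of
information with a function $f(n)$ that may increase much more slowly than the
time $n$. Galatolo \cite{G} studied two indicators of this kind. The local one,
the orbit complexity $\hat K^f(x,T)$, counts the bits needed to describe the
orbit of a point $x$. The global one, the generalized topological entropy
$h^f(T)$, counts distinguishable orbits. His main theorem
\cite[Theorem 35]{G} says that
\[
\hat K^f(x,T)\le h^f(T)
\]
for all $x$ and all $f$, provided that the space is compact and the map is
constructive. We prove it here under the same assumptions
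(Theorem \ref{main}).

For $f(n)=n$ the inequality goes back to Brudno \cite{Br} and needs no
constructivity. For $f(n)=\log n$ it can fail without constructivity, even for
a rotation of the circle \cite[Section 6]{G}. The proof in \cite{G} builds a
maximal separated set of ideal points, one point at a time, and describes an
orbit by the position of a nearby point in that list. Galatolo, Hoyrup and
Rojas \cite{GHR}, working with $f(n)=n$, also enumerate separated and spanning
sets of ideal points. They define orbit complexity by shadowing, and its
agreement with the definition by open covers is a separate result \cite{G0}.
Their framework has recently been extended to oracles and to pressure by
Dinowitz \cite{D}.

We keep Galatolo's counting idea: choose a separated family greedily and name
its members by their positions. What we change is the order of the work. The
earlier proofs select points and pass to symbols afterwards. We pass to a
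finite alphabet first and select among words. This removes three parts of the
argument.

\begin{itemize}
\item A selection of points has to certify that orbits separate. It compares
real numbers by tests that may not halt and must be run in parallel. Our
selection compares letters in a fixed finite table. Separated orbits appear
only when we count the result.
\item A selected point still has to be turned into a string. In \cite{G} this
takes an algorithm that follows orbits with prescribed accuracy and a second
one that locates them in a cover (Lemmas 30 and 34 there). A selected word is
already a string, and we only rename its letters.
\item That conversion is made for a special class of ``nice'' covers, and a
refinement lemma (Lemma 6 there) is needed to reach all covers. We treat an
arbitrary cover directly.
\end{itemize}

Constructivity is then needed for a single fact: the words followed by orbits
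can be listed (Lemma \ref{list}). This is a standard kind of statement about
effectively open sets (see \cite{W} or \cite[Section 2]{GHR}), and we derive it
from the definitions in a few lines.

In Sections 2, 3 and 4 we recall the information content of a string and the
two indicators, as defined in \cite{G}. In Section 5 we recall constructivity
and prove the lemma. In Section 6 we prove the theorem and discuss what the
proof uses.

\section{Information content of strings}

Logarithms are in base $2$. We fix a universal computing machine.

\begin{definition}[Conditional information content]
For a string $u$ over a finite alphabet, $\AIC(u|n)$ is the least length of a
binary program that makes the machine print $u$ when the integer $n$ is
supplied.
\end{definition}

If $F$ is a partial recursive function from pairs of positive integers to
strings, there is a constant $C$ such that
\begin{equation}\label{rank}
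\AIC(F(n,j)\,|\,n)\le \log j+C
\end{equation}
whenever $F(n,j)$ is defined. Indeed, a fixed self-delimiting code for $F$,
followed by the binary digits of $j$, is a suitable program.

A set or relation of finite objects is \emph{recursively enumerable} (r.e.) if
some algorithm lists its elements. Conjunction, bounded universal
quantification and existential quantification over finite objects preserve
this property.

\section{Complexity of an orbit}

Throughout, $(X,d)$ is a compact metric space, $T:X\to X$ is a map, and
$B(c,r)$ is the open ball of center $c$ and radius $r$. The function $f$ is
monotone and tends to infinity. It need not be computable.

Let $\beta=\{U_0,\dots,U_{N-1}\}$ be a finite open cover of $X$. A string
$u_0\dots u_{n-1}$ is an \emph{$n$-step coding} of $x$ if $T^ix\in U_{u_i}$ for
all $i<n$. Since $\beta$ is a cover, these strings are exactly the prefixes of
length $n$ of the infinite symbolic orbits considered in \cite{G}.

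\begin{definition}[Orbit complexity]
Let $\hat K(x,T,\beta,n)$ be the minimum of $\AIC(u|n)$ over the $n$-step
codings $u$ of $x$. Put
\[
\hat K^f(x,T)=\sup_\beta\ \limsup_{n\to\infty}
\frac{\hat K(x,T,\beta,n)}{f(n)},
\]
where $\beta$ ranges over the finite open covers of $X$.
\end{definition}

\section{Generalized entropy}

A set $E\subset X$ is \emph{$(n,\epsilon)$-separated} if for any distinct
$y,z\in E$ there is $i<n$ with $d(T^iy,T^iz)>\epsilon$. Let $s(n,\epsilon)$ be
the largest cardinality of such a set. It is finite because $X^n$ is compact.

\begin{definition}[Generalized topological entropy]\label{entropy}
\[
h^f(T)=\sup_{\epsilon>0}\ \limsup_{n\to\infty}\frac{\log s(n,\epsilon)}{f(n)}.
\]
\end{definition}

By monotonicity in $\epsilon$, the supremum is also the limit as
$\epsilon\to0$.

\section{Constructive maps and their words}

\begin{definition}[Constructivity]
A \emph{computable interpretation} assigns to each binary string a point of
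$X$, called \emph{ideal}, in such a way that ideal points are dense and the
distance $d(a,b)$ between two of them can be computed from their strings to
any requested precision. The system $(X,T)$ is \emph{constructive} if, for
some computable interpretation, $d(Ta,b)$ can be computed in the same sense
and there is a total recursive function $g:\mathbf N\to\mathbf N$ with
\begin{equation}\label{modulus}
d(y,z)<2^{-g(k)}\ \Longrightarrow\ d(Ty,Tz)<2^{-k}
\qquad(y,z\in X,\ k\in\mathbf N).
\end{equation}
\end{definition}

This is the uniform constructivity of \cite[Section 5]{G}, written for one
interpretation in the computable structure. An \emph{ideal ball} is an open
ball given by the string of an ideal center and by a positive rational radius.
For ideal $a,b$ and rational $q$, the relations $d(a,b)<q$ and $d(Ta,b)<q$ are
r.e., because a true strict inequality shows at some finite precision.

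\begin{definition}[Words followed by orbits]
Let $A\subset X$ be finite and let $\epsilon>0$. We regard $A$ as an alphabet.
A point $x$ \emph{follows} the word $w=w_0\dots w_{n-1}\in A^n$ if
$d(T^ix,w_i)<\epsilon$ for all $i<n$. We write $L(A,\epsilon)$ for the set of
words, of all lengths, that are followed by some point of $X$.
\end{definition}

\begin{lemma}\label{list}
If $(X,T)$ is constructive, $A$ is a finite set of ideal points and
$\epsilon>0$ is rational, then $L(A,\epsilon)$ is r.e.
\end{lemma}

\begin{proof}
For every ideal ball $B(c,q)$ we have
\begin{equation}\label{preimage}
T^{-1}B(c,q)=\bigcup\bigl\{B(b,2^{-g(k)}):\ b\text{ ideal},\ k\in\mathbf N,\
d(Tb,c)<q-2^{-k}\bigr\}.
\end{equation}
The inclusion $\supset$ follows from (\ref{modulus}) and the triangle
inequality. Conversely, if $d(Ty,c)<q$, take $k$ with
$d(Ty,c)<q-2\cdot2^{-k}$ and an ideal $b$ with $d(y,b)<2^{-g(k)}$. Then
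$d(Tb,c)<q-2^{-k}$ by (\ref{modulus}).

Write $B'\to B(c,q)$ when $B'$ is one of the balls on the right of
(\ref{preimage}). This relation is r.e. By (\ref{preimage}), for an ideal ball
$B$ we have $T^ia\in B$ if and only if some chain of $i$ arrows leads to $B$
from an ideal ball containing $a$. Hence ``the ideal point $a$ follows $w$'' is
an r.e.\ relation in $a$ and $w$. The points that follow $w$ form an open set,
so $w\in L(A,\epsilon)$ if and only if some ideal point follows $w$.
\end{proof}

\section{Entropy and the complexity of orbits}

\begin{theorem}[Galatolo]\label{main}
Let $X$ be compact and let $(X,T)$ be constructive. For every finite open cover
$\beta$ there are $\epsilon>0$ and $C$ such that
\begin{equation}\label{bound}
\hat K(x,T,\beta,n)\le\log s(n,\epsilon)+C
\qquad\text{for all }x\in X,\ n\ge1.
\end{equation}
Consequently $\hat K^f(x,T)\le h^f(T)$ for every $x\in X$ and every $f$.
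\end{theorem}

\begin{proof}
By Lebesgue's covering lemma there is a rational $\epsilon>0$ such that every
ball of radius $4\epsilon$ lies in a member of $\beta$. By compactness there is
a finite set $A$ of ideal points whose $\epsilon$-balls cover $X$. For each
$c\in A$ fix an index $\lambda(c)$ with $B(c,4\epsilon)\subset U_{\lambda(c)}$.
Call two words $v,w\in A^n$ \emph{close} if $d(v_i,w_i)\le3\epsilon$ for all
$i<n$. Closeness of letters and the map $\lambda$ are finite tables,
independent of $n$, and we write them into the following algorithm.

\begin{quote}
Given $n$, list the words of length $n$ in $L(A,\epsilon)$, using Lemma
\ref{list}. Keep a word if it is not close to any word kept before it.
\end{quote}

Let $F(n,j)$ be the $j$-th kept word, if there is one, with $\lambda$ applied
to each letter. Then $F$ is partial recursive.

\emph{At most $s(n,\epsilon)$ words are kept.} For each kept word choose a
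point that follows it. If $y$ and $z$ are chosen for different kept words $v$
and $w$, then $d(v_i,w_i)>3\epsilon$ for some $i<n$, and so
$d(T^iy,T^iz)>\epsilon$. The chosen points are thus distinct and form an
$(n,\epsilon)$-separated set.

\emph{Every point is coded by a kept word.} The $\epsilon$-balls around $A$
cover $X$, so any $x$ follows some $v\in A^n$. This word is eventually listed,
so it is close to a kept word $w$, possibly itself. For all $i<n$ we get
$d(T^ix,w_i)<4\epsilon$, and hence $T^ix\in U_{\lambda(w_i)}$.

Therefore every $x$ has an $n$-step coding $F(n,j)$ with $j\le s(n,\epsilon)$,
and (\ref{rank}) gives (\ref{bound}). Divide by $f(n)$ and let $n\to\infty$.
Since $C/f(n)\to0$, the upper limit of $\hat K(x,T,\beta,n)/f(n)$ is at most
$h^f(T)$. It remains to take the supremum over $\beta$.
\end{proof}

The set $A$ and the two tables do not have to be found by an algorithm. They
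are finitely many data, paid for in $C$. In particular, $X$ need not be compact
in any effective sense. Nor does the algorithm have to recognize the last kept
word, since it stops at the $j$-th.

The selection cannot be replaced by a count of all the words in
$L(A,\epsilon)$.

\begin{example}
Let $T$ be the identity of $[0,1]$ and let $\epsilon<1/2$. In a cover by
$\epsilon$-balls some point lies in two balls, and this point follows at least
$2^n$ words of length $n$. On the other hand, $s(n,\epsilon)$ does not depend
on $n$.
\end{example}

\begin{remark}
The proof of Theorem \ref{main} uses nothing about $T$ except the conclusion of
Lemma \ref{list}. So it applies unchanged to the computable maps of
\cite{GHR}, for which no modulus of uniform continuity is given: an r.e.\
decomposition into ideal balls, as in (\ref{preimage}), is their definition.

It also applies to some discontinuous maps, with $h^f$ as in Definition
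\ref{entropy}. Let $X=[0,1]^m$, with the rational points as ideal points, and
let the graph of $T$ be given by a finite Boolean combination of polynomial
inequalities with rational coefficients. Then ``$w\in L(A,\epsilon)$'' is a
first-order sentence about the ordered field of real numbers, and the truth of
such sentences is decidable \cite{T}. Hence $\hat K^f(x,T)\le h^f(T)$ for these
maps too.
\end{remark}

\end{document}
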